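\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\pmod}[1]{\ (\mathrm{mod}\ #1)}

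\title[Bounded gaps between Sato--Tate primes]{Bounded gaps between Sato--Tate primes\\ for all but finitely many $j$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a non-CM elliptic curve $E/\QQ$ and an interval $I\subseteq[-1,1]$ of Sato--Tate measure $\rho>0$, consider the primes $p$ with $a_E(p)/(2\sqrt p)\in I$. By known results, $m+1$ of these primes lie infinitely often in an interval of length $\exp(O(m/\rho^2))$. Given $m$ and $\rho$, we reduce this length unconditionally to $O(\exp(3.8075\,m/\rho))$, for all $E$ whose $j$-invariant lies outside a finite set. The exponent is smaller than the one that the earlier method gives under the generalized Riemann hypothesis. For $m=1$ and $\rho>1/2$ the length is $246$. We also prove a Green--Tao refinement, which allows simultaneous conditions on any number of curves. Finally, for every non-CM curve, we show that all but boundedly many quadratic twists realize every sign pattern of a given length at consecutive primes with bounded gaps. Our main tool is a large sieve inequality for symmetric powers on tuples of almost primes.
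\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Given an elliptic curve $E/\QQ$ of conductor $N_E$ and a prime $p\nmid N_E$, write $t_E(p):=a_E(p)/(2\sqrt p)$ for the normalized trace of Frobenius. If $E$ has no complex multiplication (CM) and $I\subseteq[-1,1]$ is an interval, then by the Sato--Tate theorem \cite{BGHT} the set
\[
\PP_{E,I}:=\{p\nmid N_E: t_E(p)\in I\}
\qquad\text{has density}\qquad
\mu_{ST}(I):=\frac2\pi\int_I\sqrt{1-t^2}\,dt
\]
in the primes. We ask how closely its elements cluster. For a set $\PP=\{q_1<q_2<\cdots\}$ of primes, put
\[
H_m(\PP):=\liminf_{n\to\infty}(q_{n+m}-q_n),
\]
with $H_m(\PP)=\infty$ if $\PP$ is finite.

For the set of all primes, Zhang \cite{Zh} showed that $H_1$ is finite, following work of Goldston, Pintz, and Y\i ld\i r\i m \cite{GPY}. Maynard \cite{Ma} and Tao did the same for every $H_m$. Polymath \cite{Po} obtained $H_1\le246$, a value which has been lowered in recent preprints (see for instance \cite{St26}). Stadlmann \cite{St}, improving on Baker and Irving \cite{BI}, obtained $H_m\ll\exp(3.8075m)$.

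The sets $\PP_{E,I}$ were treated by Gillman, Kural, Pascadi, Peng, and Sah \cite{GKPPS}. Suppose that $\one_I$ has a polynomial minorant of degree $L$ and Sato--Tate average $b_0>0$, and that the first $L$ symmetric powers of $E$ are automorphic. They proved that
\begin{equation}\label{eq:old}
H_m(\PP_{E,I})\ll\frac{m}{b_0\theta}\exp\Bigl(\frac{2m}{b_0\theta}\Bigr),
\end{equation}
where $\theta=1/\max(2,L-1)$ is a level of distribution for these symmetric powers. At the time this was unconditional for $L\le8$, which covers every $I$ with $\mu_{ST}(I)\ge0.36$. Newton and Thorne \cite{NT} have since removed the restriction on $L$, and the Bombieri--Vinogradov theorem of Jiang, L\"u, Thorner, and Wang \cite{JLTW} permits $\theta=\min(1/2,2/(L+1))$. With the minorants of \cite[Lemma 3.1]{RT}, one therefore has
\begin{equation}\label{eq:known}
H_m(\PP_{E,I})\le\exp\bigl(O(m/\mu_{ST}(I)^2)\bigr).
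\end{equation}
Chentouf, Cossaboom, Goldberg, and Miller \cite{CCGM} carried out this argument for two curves at once. For a box of measure $\rho$, their exponent is of order $m/\rho^{8/3}$, with a constant depending on the conductors.

No choice of minorant removes the square in \eqref{eq:known}.\footnote{If $b_0>0$, then by Gaussian quadrature $I$ contains a zero of each of the Chebyshev polynomials $U_L$ and $U_{L+1}$. For $I\subseteq[-1/2,1/2]$ this forces $L\gg1/\mu_{ST}(I)$. Since $b_0\le\mu_{ST}(I)$, we get $b_0\theta\ll\mu_{ST}(I)^2$.} It is caused by the decay of $\theta$ with $L$. The generalized Riemann hypothesis for all Dirichlet twists of all symmetric powers would give $\theta=1/2$, and hence the exponent $(4+\eps)m/\mu_{ST}(I)$ in \eqref{eq:old}. We obtain a smaller exponent unconditionally, outside finitely many $j$-invariants. Throughout the introduction, $C_0$ is a sufficiently large absolute constant.

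\begin{theorem}\label{thm:gaps}
Let $m\ge1$ and $0<\rho\le1$. There is a finite set $\mc J=\mc J(m,\rho)\subset\QQ$ such that, for every elliptic curve $E/\QQ$ with $j(E)\notin\mc J$ and every interval $I\subseteq[-1,1]$ with $\mu_{ST}(I)\ge\rho$, we have
\[
H_m(\PP_{E,I})\le C_0\exp\Bigl(\frac{3.8075\,m}{\rho}\Bigr).
\]
If $m=1$ and $\rho>1/2$, then moreover $\PP_{E,I}$ contains infinitely many pairs of consecutive primes that differ by at most $246$.
\end{theorem}

\begin{example*}
For $I=[-1,-5/6]$, the bound in \cite{GKPPS} is $H_1(\PP_{E,I})\le10^{5992}$. In Example \ref{ex:explicit} we show that $H_1(\PP_{E,I})\le10^{51}$ outside finitely many $j$-invariants.
\end{example*}

\begin{remark}
One expects that no non-CM curve needs to be excluded, but we have not been able to prove this. Our argument bounds the size of $\mc J(m,\rho)$ and does not locate its elements. In particular, it does not improve \eqref{eq:old} for a single prescribed curve.
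\end{remark}

In \cite{GKPPS} bounded gaps are also combined with the Green--Tao theorem. We prove such a result with the exponent of Theorem \ref{thm:gaps}, for any number of curves. Call $E$ and $E'$ \emph{twist-equivalent} if $E'$ is isogenous over $\QQ$ to a quadratic twist of $E$. By a \emph{family} we mean a finite set of pairwise twist-inequivalent non-CM elliptic curves over $\QQ$. For $\mb E=(E_1,\dots,E_g)$ and $\mb I=(I_1,\dots,I_g)$, write $\PP_{\mb E,\mb I}:=\bigcap_{a}\PP_{E_a,I_a}$. A finite set of nonnegative integers is \emph{admissible} if it omits a residue class modulo every prime.

\begin{theorem}\label{thm:gt}
Let $m,g\ge1$, and let $I_1,\dots,I_g\subseteq[-1,1]$ be intervals with $\rho:=\prod_a\mu_{ST}(I_a)>0$. Let $\mc H$ be admissible, with $|\mc H|\ge C_0\exp(3.8075\,m/\rho)$. There is a constant $C=C(m,\mb I,\mc H)$ such that, for every family $\mc F$, all but at most $C|\mc F|^{g-1}$ of the tuples $\mb E\in\mc F^g$ have the following properties.
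\begin{enumerate}
\item We have $H_m(\PP_{\mb E,\mb I})\le C_0\exp(3.8075\,m/\rho)$.
\item For some $\mc H'\subseteq\mc H$ of size $m+1$, the set $\{n\in\NN:n+\mc H'\subseteq\PP_{\mb E,\mb I}\}$ contains arbitrarily long arithmetic progressions.
\end{enumerate}
\end{theorem}

The proof does not need the joint Sato--Tate conjecture for three or more curves, which as far as we know is open. Our last result concerns the signs of the traces, and applies to every non-CM $j$-invariant. Here the bounds are the ones quoted above for the sequence $p_1<p_2<\cdots$ of all primes. We write $E^{(d)}$ for the quadratic twist of $E$ by a squarefree integer $d$.

\begin{theorem}\label{thm:signs}
For each $m\ge1$ there is a constant $T=T(m)$ such that the following holds for every non-CM elliptic curve $E/\QQ$ and all but at most $T$ squarefree integers $d$. For every $(\sigma_0,\dots,\sigma_m)\in\{\pm1\}^{m+1}$, there are infinitely many $n$ with
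\[
\sgn a_{E^{(d)}}(p_{n+i})=\sigma_i\quad(0\le i\le m)
\qquad\text{and}\qquad
p_{n+m}-p_n\le C_0\exp(3.8075\,m).
\]
When $m=1$, the last bound may be replaced by $246$.
\end{theorem}

\subsection{Overview of argument}
In \cite{GKPPS,CCGM} the Sato--Tate condition is placed inside the Maynard--Tao sieve, so the sieve must run at the level of distribution of the highest symmetric power involved. We instead run the sieve on the ordinary primes, at their full level, to find translates $n+\mc H$ containing $r>m/\rho$ primes. It then suffices to show that on average a proportion close to $\rho$ of these primes lie in $\PP_{E,I}$.

As observed by Pintz \cite{Pi10,Pi17}, the sieve produces a positive proportion of those $n$ for which every element of $n+\mc H$ is almost prime. The set of such $n$ is majorized by a second sieve weight, whose level may be an arbitrarily small power of $n$ at the cost of a constant factor. Against this second weight, Rankin--Selberg theory shows that the symmetric power coefficients of twist-inequivalent curves are almost orthogonal. By Bessel's inequality, only boundedly many curves can have biased traces on our clusters. Thus the low level of distribution affects the number of exceptional curves, and has no effect on the size of the gaps.

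The use of duality and Rankin--Selberg $L$-functions to prove large sieve inequalities goes back to Duke and Kowalski \cite{DK}. Selberg sieve weights were inserted by Brumley, Thorner, and Zaman \cite{BTZ}; see also \cite{TZ}. Our Theorem \ref{thm:ls} is a version of their inequality for a sieve of higher dimension. We use polynomial minorants as in \cite{LT,GKPPS}.

Section \ref{sec:inputs} states the two inputs. From them we deduce Theorems \ref{thm:gaps}, \ref{thm:gt}, and \ref{thm:signs}, each in a more general form, in Sections \ref{sec:gaps}, \ref{sec:gt}, and \ref{sec:signs} respectively. Sections \ref{sec:rs} and \ref{sec:ls} prove the large sieve inequality.

\subsection{Conventions}
The letter $p$ denotes a prime, and ``consecutive'' always refers to the sequence of all primes. We write $P^-(n)$ for the least prime factor of $n$, and $\mu,\varphi,\tau$ for the M\"obius, Euler, and divisor functions. The Chebyshev polynomials $U_\ell(\cos\theta)=\sin((\ell+1)\theta)/\sin\theta$ are orthonormal for $\mu_{ST}$. They satisfy $U_0=1$ and $|U_\ell|\le\ell+1$ on $[-1,1]$. Throughout, $\mc H=\{h_1<\dots<h_k\}$ is admissible, $x$ is large, and
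\[
P_{\mc H}(n):=\prod_{i=1}^k(n+h_i),\qquad X:=\frac{x}{(\log x)^k}.
\]
Implied constants may depend on fixed data such as $\mc H$. They never depend on an elliptic curve or a family, unless a subscript says so.

\section{Sieve-theoretic and automorphic inputs}\label{sec:inputs}

For $0<\delta<1$, define
\[
\mc R_\delta(x):=\{x\le n\le2x: P^-(P_{\mc H}(n))>x^\delta\}.
\]
Let $W$ be the product of the primes up to $\log\log\log x$, and let $\mc B$ be the set of classes $b\pmod W$ with $(P_{\mc H}(b),W)=1$. Put
\[
Y:=\frac xW\Bigl(\frac{W}{\varphi(W)\log x}\Bigr)^k.
\]
The ratio $|\mc B|Y/X$ is a partial product of the singular series of $\mc H$, so $|\mc B|Y\asymp X$. For a smooth compactly supported $F:[0,\infty)\to\RR$, let
\[
\lambda_F(n):=\sum_{d\mid n}\mu(d)F\Bigl(\frac{\log d}{\log x}\Bigr).
\]
We quote \cite{Po} in its arXiv numbering. The class $b$ may depend on $x$ in that paper, so its estimates are uniform in $b$.

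\begin{lemma}[{\cite[Proposition 4.2]{Po}}]\label{lem:polymath}
Fix smooth compactly supported functions $F_1,\dots,F_k$ and an integer $A\ge0$. Uniformly for $b\in\mc B$,
\[
\sum_{\substack{x\le n\le 2x\\ n\equiv b\pmod W}}\prod_{i=1}^k\lambda_{F_i}(n+h_i)^2\,\tau(n+h_i)^A\ll Y.
\]
For $0<\delta<1/(10k)$, the terms with $n\notin\mc R_\delta(x)$ contribute $O(\delta Y)$, where the implied constant does not depend on $\delta$.
\end{lemma}

If $F(0)=1$ and $F$ is supported on $[0,\delta]$, then $\lambda_F(n+h_i)=1$ for $n\in\mc R_\delta(x)$. For large $x$, every such $n$ lies in a class of $\mc B$. Hence
\begin{equation}\label{eq:upper}
\#\{n\in\mc R_\delta(x):n\equiv b\pmod W\}\ll_\delta Y,\qquad |\mc R_\delta(x)|\ll_\delta X.
\end{equation}

Our first input is a quantitative form of bounded gaps between ordinary primes, of the kind introduced by Pintz \cite{Pi10,Pi17}.

\begin{definition}\label{def:rich}
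The admissible set $\mc H$ is \emph{$r$-rich} if there is a $\delta\in(0,1)$ such that, for all large $x$, there are $\gg X$ integers $n\in\mc R_\delta(x)$ for which $n+\mc H$ contains at least $r$ primes.
\end{definition}

Let $M_k$ be Maynard's variational constant \cite[Proposition 4.2]{Ma}.

\begin{proposition}\label{prop:rich}
Let $r\ge2$.
\begin{enumerate}
\item Every admissible set of size $50$ is $2$-rich.
\item If $M_k>4(r-1)$, then every admissible set of size $k$ is $r$-rich.
\item There are absolute constants $c_0<3.8075$ and $C_1$ such that, for some $k\le C_1\exp(c_0(r-1))$, every admissible set of size $k$ is $r$-rich.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case, the known proof that $n+\mc H$ infinitely often contains $r$ primes verifies the hypotheses of \cite[Lemma 3.4]{Po}. That is, it supplies a weight
\[
\nu(n)=\Biggl(\sum_{j=1}^{J}\gamma_j\prod_{i=1}^k\lambda_{F_{j,i}}(n+h_i)\Biggr)^2,
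\]
with fixed $J$, $\gamma_j$, and $F_{j,i}$, together with constants satisfying $\beta_1+\dots+\beta_k>(r-1)\alpha$, such that uniformly for $b\in\mc B$ and $1\le i\le k$,
\begin{equation}\label{eq:criterion}
\sum_{\substack{x\le n\le2x\\ n\equiv b\pmod W}}\nu(n)\le(\alpha+o(1))Y,\qquad
\sum_{\substack{x\le n\le2x\\ n\equiv b\pmod W\\ n+h_i\text{ prime}}}\nu(n)\ge(\beta_i-o(1))Y.
\end{equation}
For (1) this is done in the proof of \cite[Theorem 3.2(i)]{Po}. For (2) it is done in the proof of \cite[Theorem 3.8]{Po}, using the Bombieri--Vinogradov theorem. For (3) it is done in the proof of \cite[Lemma 1]{BI}, applied to the minorant of the primes behind \cite[Theorem 2]{St}.

Let $\pi_{\mc H}(n)$ be the number of primes in $n+\mc H$. Summing \eqref{eq:criterion} over $b$ gives
\[
\sum_{\substack{x\le n\le2x\\ (P_{\mc H}(n),W)=1}}\nu(n)\bigl(\pi_{\mc H}(n)-(r-1)\bigr)\ge c_1X
\]
for some $c_1>0$ and all large $x$. By Cauchy--Schwarz and Lemma \ref{lem:polymath}, the terms with $n\notin\mc R_\delta(x)$ contribute $O(\delta X)$. Fix $\delta$ so small that this is at most $c_1X/2$. If $n\in\mc R_\delta(x)$, then each $n+h_i$ has at most $2/\delta$ prime factors, so $\nu(n)\ll_\delta1$. Therefore $\gg X$ of the terms with $n\in\mc R_\delta(x)$ are positive, and these have $\pi_{\mc H}(n)\ge r$.
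\end{proof}

The first $k$ primes exceeding $k$ form an admissible set of diameter $O(k\log k)$. By part (3), there is thus an $r$-rich set with
\begin{equation}\label{eq:diam}
h_k-h_1\le C_0\exp(3.8075(r-1)).
\end{equation}
By part (1) and \cite[Theorem 3.3]{Po}, there is a $2$-rich set of diameter $246$.

Our second input is the following large sieve inequality, which we prove in Section \ref{sec:ls}.

\begin{theorem}\label{thm:ls}
For each $\ell\ge1$ there is an $\eta_\ell\in(0,1)$ with the following property. Let $0<\delta<1$, and let $x$ be large in terms of $\mc H$, $\delta$, and $\ell$. Let $\mc F$ be a family of curves of conductor at most $x^{\eta_\ell}$. Then, for all real numbers $(c_E)_{E\in\mc F}$ and all $1\le i\le k$,
\[
\sum_{\substack{n\in\mc R_\delta(x)\\ n+h_i\ \mathrm{prime}}}\Biggl(\sum_{E\in\mc F}c_E\,U_\ell\bigl(t_E(n+h_i)\bigr)\Biggr)^2\ll_{\mc H,\delta,\ell}X\sum_{E\in\mc F}c_E^2.
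\]
\end{theorem}

It is essential below that the implied constant is independent of $\mc F$, and that no power of $\log x$ is lost relative to \eqref{eq:upper}.

\section{Bounded gaps outside a finite set of $j$-invariants}\label{sec:gaps}

In this section and the next two, $\mc H$ is $r$-rich and $\delta$ is as in Definition \ref{def:rich}. Let $\mc C(x)$ be the set of $n\in\mc R_\delta(x)$ such that $n+\mc H$ contains at least $r$ primes, and contains every prime in $[n+h_1,n+h_k]$. We claim that
\begin{equation}\label{eq:C}
|\mc C(x)|\asymp X.
\end{equation}
Indeed, let $h\in[h_1,h_k]$ be an integer outside $\mc H$, and count the $n\in\mc R_\delta(x)$ with $n+h$ prime. If $\mc H\cup\{h\}$ is admissible, then \eqref{eq:upper} for that set bounds the count by $O(X/\log x)$. Otherwise the count is zero for large $x$. So the second condition defining $\mc C(x)$ removes only $o(X)$ integers, and \eqref{eq:C} follows.

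For $n\in\mc C(x)$, let $q_1(n)<\dots<q_r(n)$ be the first $r$ primes in $n+\mc H$. They are consecutive. Give $\Omega:=\mc C(x)\times\{1,\dots,r\}$ the uniform probability measure, write $\EE$ for expectation, and define the random prime $\mb p(n,v):=q_v(n)$.

\begin{proposition}\label{prop:few}
Let $I\subseteq[-1,1]$ be a finite union of intervals, and let $\eps>0$. There are constants $C,\eta,x_0>0$, depending only on $\mc H,r,I,\eps$, with the following property. If $x\ge x_0$, if $\mc F$ is a family of curves of conductor at most $x^\eta$, and if $G:\Omega\to[0,1]$ is any function, then
\begin{equation}\label{eq:few}
\EE\bigl[G\cdot\one_I(t_E(\mb p))\bigr]\ge\mu_{ST}(I)\,\EE[G]-\eps
\end{equation}
for all but at most $C$ curves $E\in\mc F$.
\end{proposition}

\begin{proof}
By the Weierstrass approximation theorem, there is a polynomial $\sum_{\ell=0}^Lb_\ell U_\ell\le\one_I$ on $[-1,1]$ with $L\ge1$ and $b_0\ge\mu_{ST}(I)-\eps/2$. Put $\eta:=\min_{1\le\ell\le L}\eta_\ell$. Let $1\le\ell\le L$. Summing the bound of Theorem \ref{thm:ls} over $i$ and using \eqref{eq:C}, we find a constant $A_\ell$, independent of $x$ and $\mc F$, such that
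\[
\EE\Biggl[\Biggl(\sum_{E\in\mc F}c_EU_\ell(t_E(\mb p))\Biggr)^2\Biggr]\le A_\ell\sum_{E\in\mc F}c_E^2
\]
for all real $c_E$. Apply this to the numbers $c_{E,\ell}:=\EE[G\cdot U_\ell(t_E(\mb p))]$. By Cauchy--Schwarz,
\[
\sum_{E\in\mc F}c_{E,\ell}^2=\EE\Biggl[G\sum_{E\in\mc F}c_{E,\ell}U_\ell(t_E(\mb p))\Biggr]\le\Biggl(A_\ell\sum_{E\in\mc F}c_{E,\ell}^2\Biggr)^{1/2},
\]
so that $\sum_{E}c_{E,\ell}^2\le A_\ell$.

Since $0\le G\le1$, the left side of \eqref{eq:few} is at least
\[
\mu_{ST}(I)\,\EE[G]-\frac\eps2+\sum_{\ell=1}^Lb_\ell c_{E,\ell}.
\]
If \eqref{eq:few} fails for $E$, it follows that $\bigl(\sum_{\ell=1}^Lb_\ell^2\bigr)\bigl(\sum_{\ell=1}^Lc_{E,\ell}^2\bigr)>\eps^2/4$. Summing over these $E$, we see that there are at most $4\eps^{-2}\bigl(\sum_{\ell=1}^Lb_\ell^2\bigr)\bigl(\sum_{\ell=1}^LA_\ell\bigr)$ of them.
\end{proof}

We can now prove our main result. It holds at every large scale, and uniformly for conductors up to a small power of $x$.

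\begin{theorem}\label{thm:main}
Let $\mc H$ be $r$-rich. Let $I_1,\dots,I_g\subseteq[-1,1]$ be finite unions of intervals, put $\rho:=\prod_a\mu_{ST}(I_a)$, and let $m$ be a positive integer with $m<r\rho$. There are constants $C\in\NN$ and $\eta,x_0>0$, depending only on these data, with the following property. If $x\ge x_0$ and $\mc F$ is a family of curves of conductor at most $x^\eta$, then all but at most $C|\mc F|^{g-1}$ tuples $\mb E\in\mc F^g$ satisfy
\begin{equation}\label{eq:main}
\#\bigl\{n\in\mc C(x):\text{at least $m+1$ of $q_1(n),\dots,q_r(n)$ lie in }\PP_{\mb E,\mb I}\bigr\}\ge\frac{r\rho-m}{2r}\,|\mc C(x)|.
\end{equation}
\end{theorem}

\begin{proof}
Put $\eps:=(r\rho-m)/(2rg)$. For $\mb E\in\mc F^g$, define functions on $\Omega$ by $G_0:=1$ and $G_a:=G_{a-1}\cdot\one_{I_a}(t_{E_a}(\mb p))$. The function $G_{a-1}$ depends only on $E_1,\dots,E_{a-1}$. Once these curves are chosen, Proposition \ref{prop:few} shows that
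\[
\EE[G_a]\ge\mu_{ST}(I_a)\,\EE[G_{a-1}]-\eps
\]
for all but $O(1)$ choices of $E_a$. Hence all but $O(|\mc F|^{g-1})$ tuples satisfy this inequality for every $1\le a\le g$, and these tuples have $\EE[G_g]\ge\rho-g\eps$.

Fix such a tuple, and let $Z(n)$ be the number of $v\le r$ with $q_v(n)\in\PP_{\mb E,\mb I}$. The mean of $Z$ on $\mc C(x)$ is
\[
r\,\EE[G_g]\ge m+\frac{r\rho-m}{2}.
\]
Since $Z\le m+r\one_{Z\ge m+1}$, this gives \eqref{eq:main}.
\end{proof}

We shall use the case $g=1$ in the following form.

\begin{proposition}\label{prop:finite}
Let $\mc H$ be $r$-rich, and let $I$ be a finite union of intervals with $r\mu_{ST}(I)>m$. There is a finite set $\mc J\subset\QQ$ such that every $E/\QQ$ with $j(E)\notin\mc J$ satisfies \eqref{eq:main}, with $g=1$, for an unbounded set of $x$. In particular, $H_m(\PP_{E,I})\le h_k-h_1$ for these curves.
\end{proposition}

\begin{proof}
Call a non-CM curve exceptional if it violates \eqref{eq:main} for all large $x$. With $C$ as in Theorem \ref{thm:main}, a family of $C+1$ exceptional curves would contradict that theorem for large $x$. So the exceptional curves lie in at most $C$ twist-equivalence classes. Quadratic twisting preserves $j$-invariants and isogeny classes over $\QQ$ are finite, so each class accounts for finitely many $j$-invariants. Let $\mc J$ consist of these and the thirteen rational CM $j$-invariants.
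\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
Put $r:=\lfloor m/\rho\rfloor+1$, so that $r\rho>m$ and $1\le r-1\le m/\rho$. Choose an $r$-rich set satisfying \eqref{eq:diam}. Divide $[-1,1]$ into $Q$ intervals of equal Sato--Tate measure, where $Q$ is so large that $r(\rho-2/Q)>m$. Every interval $I$ with $\mu_{ST}(I)\ge\rho$ contains a union $I'$ of these pieces with $\mu_{ST}(I')\ge\rho-2/Q$. There are finitely many such unions, and applying Proposition \ref{prop:finite} to each of them proves the first assertion.

If $m=1$ and $\rho>1/2$, then $r=2$. We repeat the argument with a $2$-rich set of diameter $246$. Each $n$ counted in \eqref{eq:main} then gives consecutive primes $q_1(n),q_2(n)\in\PP_{E,I}$.
\end{proof}

\begin{example}\label{ex:explicit}
The interval $I=[-1,-5/6]$ has $\mu_{ST}(I)=0.0398\ldots>1/26$, so for $m=1$ we may take $r=26$. By \cite[Proposition 4.5]{Th}, we have $M_k\ge\log k-2\log\log k-2$ for $k\ge213$. For $k=\lceil e^{111.5}\rceil$ this gives $M_k>100$. By Proposition \ref{prop:rich}(2), the first $k$ primes exceeding $k$ form a $26$-rich set. Its diameter is less than
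\[
p_{2k}\le2k(\log2k+\log\log2k)<10^{51},
\]
and Proposition \ref{prop:finite} gives the bound stated in the introduction.
\end{example}

\begin{remark}
Any narrower $r$-rich set improves our bounds, with no further automorphic input. For instance, the Hardy--Littlewood conjecture for ordinary primes implies that every admissible set of size $r$ is $r$-rich. It would therefore replace the bound of Theorem \ref{thm:gaps} by $O\bigl((m/\rho)\log(2m/\rho)\bigr)$.
\end{remark}

\section{Green--Tao for patterns on several curves}\label{sec:gt}

As in \cite{GKPPS}, we combine a criterion of Pintz with van der Waerden's theorem.

\begin{theorem}[{\cite[Theorem 5]{Pi10}}]\label{thm:pintz}
Let $\mc H$ be admissible of size $k$, and let $S\subseteq\NN$. Suppose that, for some $c_1,c_2>0$, we have $P^-(P_{\mc H}(n))\ge n^{c_1}$ for every $n\in S$, and $|S\cap[1,x]|\ge c_2x/(\log x)^k$ for all large $x$. Then $S$ contains arbitrarily long arithmetic progressions.
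\end{theorem}

The criterion requires a lower bound at every large scale, whereas the exceptional tuples in Theorem \ref{thm:main} may change with $x$. We handle this by including the tuple of curves in the coloring.

\begin{theorem}\label{thm:gt-general}
Assume the hypotheses of Theorem \ref{thm:main}, let $C$ be the constant given there, and let $\mc F$ be any family. For all but at most $C|\mc F|^{g-1}$ tuples $\mb E\in\mc F^g$, there is a set $\mc H'\subseteq\mc H$ of size $m+1$ such that
\[
S(\mb E,\mc H'):=\{n\in\NN:n+\mc H'\subseteq\PP_{\mb E,\mb I}\}
\]
contains arbitrarily long arithmetic progressions.
\end{theorem}

\begin{proof}
Let $\mc X$ be the set of tuples for which the conclusion fails, and suppose that $|\mc X|>C|\mc F|^{g-1}$. Let $S$ be the set of $n$ with $P^-(P_{\mc H}(n))\ge n^{\delta/2}$ that lie in $S(\mb E,\mc H')$ for some $\mb E\in\mc X$ and some $\mc H'\subseteq\mc H$ of size $m+1$.

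For each large $x$, Theorem \ref{thm:main} shows that some $\mb E\in\mc X$ satisfies \eqref{eq:main}. The integers counted there belong to $S$, because $x^\delta\ge(2x)^{\delta/2}$. Thus $|S\cap[x,2x]|\gg X$ for all large $x$, and $S$ contains arbitrarily long progressions by Theorem \ref{thm:pintz}. But $S$ is covered by finitely many sets $S(\mb E,\mc H')$ with $\mb E\in\mc X$. By van der Waerden's theorem, one of these also contains arbitrarily long progressions. This contradicts the definition of $\mc X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gt}]
Put $r:=\lfloor m/\rho\rfloor+1$. For (1), apply Theorem \ref{thm:gt-general} to an $r$-rich set satisfying \eqref{eq:diam}. For (2), apply it to an $r$-rich subset of the given admissible set, which exists by Proposition \ref{prop:rich}(3).
\end{proof}

\section{Sign patterns for quadratic twists}\label{sec:signs}

For squarefree $d$, let $\chi_d$ be the primitive real character attached to $\QQ(\sqrt d)$. Then
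\begin{equation}\label{eq:twist}
t_{E^{(d)}}(p)=\chi_d(p)\,t_E(p)\qquad(p\nmid 2dN_E).
\end{equation}
Say that a set $\mc D$ of squarefree integers \emph{covers} $n$ if every vector in $\{\pm1\}^k$ equals $(\chi_d(n+h_i))_{i\le k}$ for some $d\in\mc D$.

\begin{lemma}\label{lem:cover}
For each $\eps>0$ there is an integer $T_0=T_0(\mc H,\delta,\eps)$ with the following property. If $|\mc D|=T_0$ and $x$ is sufficiently large, depending also on $\mc D$, then $\mc D$ covers all but at most $\eps X$ elements of $\mc R_\delta(x)$.
\end{lemma}

\begin{proof}
Choose $z>\max(h_k,k,2)$ such that $2k\sqrt p/(p-k)\le p^{-1/3}$ for all $p>z$. For $d\in\mc D$, let $e(d)$ be the product of the primes $p>z$ dividing $d$. On integers with no prime factor up to $z$, we have $\chi_d=\psi_d\cdot\bigl(\frac{\cdot}{e(d)}\bigr)$, where $\psi_d$ is one of the $2^{\pi(z)+1}$ real characters modulo $4\prod_{p\le z}p$. The pair $(\psi_d,e(d))$ determines $d$. So $\mc D$ has a subset of size $T_1\ge2^{-\pi(z)-1}T_0$ on which $\psi_d$ is constant and the $e(d)$ are distinct. Let $\mc E$ be the set of these $T_1$ values of $e(d)$.

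Take $x$ so large that $x^\delta>z$ and every $e\in\mc E$ divides $W$. Call $b\in\mc B$ deficient if the vectors $\bigl(\bigl(\frac{b+h_i}{e}\bigr)\bigr)_{i\le k}$, for $e\in\mc E$, do not exhaust $\{\pm1\}^k$. Multiplication by a fixed sign vector permutes $\{\pm1\}^k$. Hence $\mc D$ covers every $n\in\mc R_\delta(x)$ whose class modulo $W$ is not deficient.

For nonempty $S\subseteq\{1,\dots,k\}$, put
\[
P_S(b):=\prod_{i\in S}(b+h_i),\qquad A_S(b):=\frac1{T_1}\sum_{e\in\mc E}\Bigl(\frac{P_S(b)}{e}\Bigr).
\]
If $b$ is deficient and $(\sigma_i)$ is a missing vector, then
\[
0=\frac1{T_1}\sum_{e\in\mc E}\prod_{i=1}^k\Bigl(1+\sigma_i\Bigl(\frac{b+h_i}{e}\Bigr)\Bigr)\ge1-\sum_{S\ne\emptyset}|A_S(b)|.
\]

Now choose $b\in\mc B$ uniformly at random. Its reductions modulo the primes $p\mid W$ are independent, and each is uniform on the classes that are not roots of $P_{\mc H}$. For $p>z$ the polynomial $P_S$ is squarefree modulo $p$. By Weil's bound, the mean of $\bigl(\frac{P_S(b)}{p}\bigr)$ therefore has absolute value at most $((k-1)\sqrt p+k)/(p-k)\le p^{-1/3}$. For fixed $e$, the integers $ee'/(e,e')^2$ with $e'\in\mc E$ are distinct. It follows that
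\[
\frac1{|\mc B|}\sum_{b\in\mc B}A_S(b)^2\le\frac1{T_1^2}\sum_{e,e'\in\mc E}\Bigl(\frac{ee'}{(e,e')^2}\Bigr)^{-1/3}\le\frac1{T_1}\sum_{u\le T_1}u^{-1/3}\le2T_1^{-1/3}.
\]
By Markov's inequality and Cauchy--Schwarz, at most $2^{k+1}T_1^{-1/6}|\mc B|$ classes are deficient. By \eqref{eq:upper}, they contain $O(T_1^{-1/6}X)$ elements of $\mc R_\delta(x)$. This is at most $\eps X$ when $T_0$ is large.
\end{proof}

\begin{theorem}\label{thm:signs-general}
Let $\mc H$ be $r$-rich, and let $J\subseteq(0,1]$ be an interval with $2r\mu_{ST}(J)>m\ge1$. There are a constant $T$ and a finite set $\mc J\subset\QQ$ such that the following holds for every non-CM $E/\QQ$ with $j(E)\notin\mc J$ and all but at most $T$ squarefree $d$. For every $\sigma\in\{\pm1\}^{m+1}$, there are infinitely many $n\in\bigcup_x\mc C(x)$ for which some $1\le v_0<\dots<v_m\le r$ satisfy
\begin{equation}\label{eq:pattern}
\sigma_i\,t_{E^{(d)}}(q_{v_i}(n))\in J\qquad(0\le i\le m).
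\end{equation}
If $J=(0,1]$, then $\mc J$ may be taken to be empty.
\end{theorem}

\begin{proof}
Put $I:=J\cup(-J)$ and $\rho:=2\mu_{ST}(J)$, and let $\mc J$ be given by Proposition \ref{prop:finite}. If $j(E)\notin\mc J$, then $E$ satisfies \eqref{eq:main} for an unbounded set of $x$. When $J=(0,1]$, this is true of every non-CM curve. Indeed, Elkies \cite{El} showed that $a_E(p)=0$ for only $O_E(x^{3/4})$ primes $p\le3x$, so all but $o(X)$ elements of $\mc C(x)$ are counted in \eqref{eq:main}.

By \eqref{eq:C}, there is an $\eps>0$, independent of $E$, such that the right side of \eqref{eq:main} exceeds $\eps X$ for large $x$. Let $T_0$ be given by Lemma \ref{lem:cover}. Fix $\sigma$, and let $\mc D$ be any set of $T_0$ squarefree integers. For an unbounded set of $x$, some $n$ counted in \eqref{eq:main} is covered by $\mc D$. Choose $v_0<\dots<v_m$ with $|t_E(q_{v_i}(n))|\in J$, and then choose $d\in\mc D$ with
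\[
\chi_d(q_{v_i}(n))=\sigma_i\sgn t_E(q_{v_i}(n))\qquad(0\le i\le m).
\]
By \eqref{eq:twist}, this gives \eqref{eq:pattern}. Since $\mc D$ is finite, the same $d$ is chosen for infinitely many $n$. Thus fewer than $T_0$ squarefree integers fail for a given $\sigma$, and we may take $T=2^{m+1}T_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signs}]
Apply Theorem \ref{thm:signs-general} with $J=(0,1]$ and $r=m+1$. Take $\mc H$ as in \eqref{eq:diam}, or of diameter $246$ if $m=1$. Then $v_i=i+1$ for each $i$, so the primes in \eqref{eq:pattern} are consecutive.
\end{proof}

\begin{remark}
Suppose that $I$ is an interval of positive measure contained in $[0,1]$ or in $[-1,0]$. Taking $\sigma$ constant in Theorem \ref{thm:signs-general} halves the exponent of Theorem \ref{thm:gaps}. That is, outside finitely many $j$-invariants, all but boundedly many twists of each curve satisfy $H_m(\PP_{E^{(d)},I})\le C_0\exp(1.904\,m/\mu_{ST}(I))$.
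\end{remark}

\section{Rankin--Selberg convolutions of symmetric powers}\label{sec:rs}

We turn to the proof of Theorem \ref{thm:ls}. Fix $\ell\ge1$ and put $D:=(\ell+1)^2$. Implied constants in this section depend only on $\ell$. For a non-CM curve $E/\QQ$, let $\xi_E$ be the multiplicative function supported on the squarefree integers coprime to $N_E$, with
\[
\xi_E(p):=U_\ell(t_E(p))\qquad(p\nmid N_E).
\]
Since $\ell+1\le2^\ell$, we have $|\xi_E(n)|\le\tau(n)^\ell$.

By modularity and the theorem of Newton and Thorne \cite{NT}, $\Sym^\ell E$ corresponds to a self-dual unitary cuspidal automorphic representation $\Pi_E$ of $\GL_{\ell+1}$ over $\QQ$. If $p\nmid N_E$ and $t_E(p)=\cos\theta$, its Satake parameters at $p$ are $e^{i(\ell-2j)\theta}$ for $0\le j\le\ell$, and their sum is $\xi_E(p)$. Its archimedean component depends only on $\ell$, and its conductor is at most $N_E^{O(\ell)}$; see \cite[Section 5]{GKPPS} and the references there.

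Let $E$ and $E'$ be twist-inequivalent non-CM curves. Let $\chi$ be a Dirichlet character modulo $q$, induced by the primitive character $\chi^*$. Put
\[
M:=qN_EN_{E'},\qquad L(s):=L\bigl(s,\Pi_E\times(\Pi_{E'}\otimes\chi^*)\bigr)=\prod_pL_p(s).
\]
We use the standard theory of Rankin--Selberg $L$-functions, as summarized in \cite[Sections 5.11--5.12]{IK} and \cite[Section 2]{JLTW}. Each local factor has the form $L_p(s)=\prod_{j=1}^D(1-\alpha_j(p)p^{-s})^{-1}$ with $|\alpha_j(p)|\le p$. For $p\nmid M$ we have
\begin{equation}\label{eq:local}
|\alpha_j(p)|=1,\qquad\sum_{j=1}^D\alpha_j(p)=\xi_E(p)\xi_{E'}(p)\chi(p).
\end{equation}

\begin{lemma}\label{lem:entire}
The function $L(s)$ is entire. There is a positive integer $K_0=K_0(\ell)$ such that $L(s)\ll(M|s|)^{K_0}$ for $3/4\le\Re s\le3$.
\end{lemma}

\begin{proof}
A pole can occur only if $\Pi_{E'}\otimes\chi^*$ is isomorphic to the contragredient of $\Pi_E$, twisted by $|\det|^{iu}$ for some real $u$. In that case
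\begin{equation}\label{eq:equal}
|U_\ell(t_E(p))|=|U_\ell(t_{E'}(p))|\qquad\text{for all }p\nmid M.
\end{equation}
The newforms of $E$ and $E'$ are not character twists of one another. Indeed, such a character would have order at most two, by comparison of central characters, and Faltings' isogeny theorem would then make $E$ and $E'$ twist-equivalent. By the joint Sato--Tate theorem for two forms \cite{Ha,Wo}, the pairs $(t_E(p),t_{E'}(p))$ are therefore equidistributed for $\mu_{ST}\times\mu_{ST}$. This contradicts \eqref{eq:equal}, because $\{(t,t')\in[-1,1]^2:|U_\ell(t)|\ne|U_\ell(t')|\}$ is nonempty and relatively open.

By \cite{BH}, the conductor of $L(s)$ is at most $M^{O(1)}$. Its gamma factor depends only on $\ell$ and $\chi(-1)$. The Euler product gives $L(s)\ll1$ on $\Re s=3$, so the functional equation gives $L(s)\ll(M|s|)^{O(1)}$ on $\Re s=-2$. Since $L(s)$ has finite order, the stated bound follows from the Phragm\'en--Lindel\"of principle.
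\end{proof}

Any power saving will suffice for us, so we do not optimize the next estimate.

\begin{proposition}\label{prop:ap}
There are constants $\kappa\in(0,1)$ and $K\ge1$, depending only on $\ell$, such that
\[
\sum_{\substack{n\le y\\ n\equiv a\pmod q}}\xi_E(n)\xi_{E'}(n)\ll y^{1-\kappa}(qN_EN_{E'})^K
\]
for all twist-inequivalent non-CM curves $E$ and $E'$, all integers $a$ and $q\ge1$, and all $y\ge1$.
\end{proposition}

\begin{proof}
Write $\xi:=\xi_E\xi_{E'}$, so that $|\xi(n)|\le\tau(n)^{2\ell}$. We first bound the twist of $\xi$ by a character $\chi$ modulo $q$. For $\Re s>2$ we have $\sum_n\xi(n)\chi(n)n^{-s}=L(s)R(s)$, where
\[
R(s):=\prod_{p\mid M}L_p(s)^{-1}\prod_{p\nmid M}\bigl(1+\xi(p)\chi(p)p^{-s}\bigr)L_p(s)^{-1}.
\]
By \eqref{eq:local}, each factor with $p\nmid M$ is $1+O(p^{-2\Re s})$ for $\Re s>1/2$, so $R$ is holomorphic there. For $\Re s\ge3/4$, each factor with $p\mid M$ has absolute value at most $(1+p^{1/4})^D\le p^{2D}$. Thus $R(s)\ll M^{2D}$ in this half-plane.

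Put $\kappa:=1/(8K_0+16)$ and $\Delta:=y^{-2\kappa}$. Choose a smooth function $V:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$, vanishes on $[1+\Delta,\infty)$, and satisfies $V^{(j)}\ll_j\Delta^{-j}$. Integrating by parts $K_0+2$ times shows that its Mellin transform satisfies $\widetilde V(s)\ll\Delta^{-K_0-1}|s|^{-K_0-2}$ for $3/4\le\Re s\le3$. By Mellin inversion and Lemma \ref{lem:entire},
\[
\sum_n\xi(n)\chi(n)V\Bigl(\frac ny\Bigr)=\frac1{2\pi i}\int_{(3/4)}L(s)R(s)\widetilde V(s)y^s\,ds\ll M^{K_0+2D}y^{3/4}\Delta^{-K_0-1}=M^{K_0+2D}y^{1-2\kappa}.
\]
By the divisor bound, the terms with $n>y$ contribute $O((\Delta y+1)y^{\kappa})$. Hence
\begin{equation}\label{eq:char}
\sum_{n\le y}\xi(n)\chi(n)\ll M^{K_0+2D}y^{1-\kappa}.
\end{equation}
By orthogonality of characters, the same bound holds for the sum of $\xi(n)$ over $n\le y$ in any reduced class modulo $q$.

For a general class $a$, put $e:=(a,q)$ and write $n=en'$. Since $\xi$ is multiplicative and supported on squarefree integers, $\xi(en')=\xi(e)\xi(n')\one_{(n',e)=1}$. The conditions $n'\equiv a/e\pmod{q/e}$ and $(n',e)=1$ describe a union of at most $e$ reduced classes modulo $q$. As $e|\xi(e)|\ll q^2$, the proposition follows with $K=K_0+2D+2$.
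\end{proof}

\section{The large sieve on tuples of almost primes}\label{sec:ls}

\begin{proof}[Proof of Theorem \ref{thm:ls}]
With $\kappa$ and $K$ as in Proposition \ref{prop:ap}, set
\[
\eta=\eta_\ell:=\frac{\kappa}{8K+10},\qquad\gamma:=\min\Bigl(\delta,\frac{\eta}{2k}\Bigr).
\]
Fix a smooth function $F:[0,\infty)\to[0,1]$ that is supported on $[0,\gamma]$ and has $F(0)=1$. Define
\[
w_n:=\one_{(P_{\mc H}(n),W)=1}\prod_{j=1}^k\lambda_F(n+h_j)^2.
\]
Then $w_n\ge0$ for all $n$, and $w_n=1$ for $n\in\mc R_\delta(x)$. A prime $p\ge x$ does not divide the conductor of any $E\in\mc F$, so $U_\ell(t_E(p))=\xi_E(p)$. By positivity, the sum to be bounded is at most
\begin{equation}\label{eq:gram}
\sum_{x\le n\le2x}w_n\Biggl(\sum_{E\in\mc F}c_E\xi_E(n+h_i)\Biggr)^2=\sum_{E,E'\in\mc F}c_Ec_{E'}\Gamma(E,E'),
\end{equation}
where
\[
\Gamma(E,E'):=\sum_{x\le n\le2x}w_n\,\xi_E(n+h_i)\,\xi_{E'}(n+h_i).
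\]

For the diagonal terms we use $\xi_E^2\le\tau^{2\ell}$. Lemma \ref{lem:polymath}, with $A=2\ell$ and summed over $b\in\mc B$, gives
\[
\Gamma(E,E)\ll|\mc B|Y\ll X.
\]
The implied constant depends only on $\mc H$, $F$, and $\ell$.

Now let $E\ne E'$. Split the sum defining $\Gamma(E,E')$ into classes modulo $W$, and expand the $2k$ divisor sums in $w_n$. For large $x$ we have $Wx^{2k\gamma}\le x^{2\eta}$. We obtain at most $x^{2\eta}$ terms, with coefficients of absolute value at most $1$. Each term is either empty, or is the sum of $\xi_E\xi_{E'}$ over the integers of $[x+h_i,2x+h_i]$ in one residue class of modulus at most $x^{2\eta}$. Since $N_EN_{E'}\le x^{2\eta}$, Proposition \ref{prop:ap} gives
\[
\Gamma(E,E')\ll x^{1-\kappa+(4K+2)\eta}.
\]

The curves in $\mc F$ correspond to distinct newforms of weight $2$ and level at most $x^\eta$. The space of weight $2$ cusp forms on $\Gamma_0(N)$ has dimension $O(N^2)$, so $|\mc F|\ll x^{3\eta}$. By Cauchy--Schwarz, the terms with $E\ne E'$ in \eqref{eq:gram} therefore contribute
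\[
\ll x^{1-\kappa+(4K+2)\eta}\,|\mc F|\sum_{E\in\mc F}c_E^2\ll x^{1-\kappa/2}\sum_{E\in\mc F}c_E^2.
\]
Since $x^{1-\kappa/2}\ll X$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BI} R. C. Baker and A. J. Irving, \emph{Bounded intervals containing many primes}, Math. Z. \textbf{286} (2017), 821--841; arXiv:1505.01815.

\bibitem{BGHT} T. Barnet-Lamb, D. Geraghty, M. Harris, and R. Taylor, \emph{A family of Calabi--Yau varieties and potential automorphy II}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 29--98.

\bibitem{BTZ} F. Brumley, J. Thorner, and A. Zaman, \emph{Zeros of Rankin--Selberg $L$-functions at the edge of the critical strip}, J. Eur. Math. Soc. \textbf{24} (2022); arXiv:1804.06402.

\bibitem{BH} C. J. Bushnell and G. Henniart, \emph{An upper bound on conductors for pairs}, J. Number Theory \textbf{65} (1997), 183--196.

\bibitem{CCGM} A. A. Chentouf, C. H. Cossaboom, S. E. Goldberg, and J. B. Miller, \emph{Patterns of primes in joint Sato--Tate distributions}, arXiv:2308.06632.

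\bibitem{DK} W. Duke and E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. \textbf{139} (2000), 1--39.

\bibitem{El} N. D. Elkies, \emph{Distribution of supersingular primes}, Ast\'erisque \textbf{198--200} (1991), 127--132.

\bibitem{GKPPS} N. Gillman, M. Kural, A. Pascadi, J. Peng, and A. Sah, \emph{Patterns of primes in the Sato--Tate conjecture}, arXiv:1907.08285.

\bibitem{GPY} D. A. Goldston, J. Pintz, and C. Y. Y\i ld\i r\i m, \emph{Primes in tuples I}, Ann. of Math. \textbf{170} (2009), 819--862.

\bibitem{Ha} M. Harris, \emph{Potential automorphy of odd-dimensional symmetric powers of elliptic curves and applications}, in Algebra, Arithmetic, and Geometry, Vol. II, Progr. Math. \textbf{270}, Birkh\"auser, 2009, 1--21.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

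\bibitem{JLTW} Y. Jiang, G. L\"u, J. Thorner, and Z. Wang, \emph{A Bombieri--Vinogradov theorem for higher rank groups}, arXiv:2104.02711.

\bibitem{LT} R. J. Lemke Oliver and J. Thorner, \emph{Effective log-free zero density estimates for automorphic $L$-functions and the Sato--Tate conjecture}, Int. Math. Res. Not. (2019), 6988--7036.

\bibitem{Ma} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. \textbf{181} (2015), 383--413.

\bibitem{NT} J. Newton and J. A. Thorne, \emph{Symmetric power functoriality for holomorphic modular forms, II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{134} (2021), 117--152.

\bibitem{Pi10} J. Pintz, \emph{Are there arbitrarily long arithmetic progressions in the sequence of twin primes?}, in An Irregular Mind, Bolyai Soc. Math. Stud. \textbf{21}, 2010, 525--559; arXiv:1002.2899.

\bibitem{Pi17} J. Pintz, \emph{Patterns of primes in arithmetic progressions}, arXiv:1509.01564.

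\bibitem{Po} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. \textbf{1} (2014), Art. 12; arXiv:1407.4897.

\bibitem{RT} J. Rouse and J. Thorner, \emph{The explicit Sato--Tate conjecture and densities pertaining to Lehmer-type questions}, Trans. Amer. Math. Soc. \textbf{369} (2017), 3575--3604.

\bibitem{St} J. Stadlmann, \emph{On primes in arithmetic progressions and bounded gaps between many primes}, Adv. Math. (2025); arXiv:2309.00425.

\bibitem{St26} J. Stadlmann, \emph{Bounded gaps between primes}, arXiv:2608.31126.

\bibitem{Th} J. Thorner, \emph{Bounded gaps between primes in Chebotarev sets}, Res. Math. Sci. \textbf{1} (2014), Art. 4.

\bibitem{TZ} J. Thorner and A. Zaman, \emph{An unconditional $\mathrm{GL}(n)$ large sieve}, Adv. Math. \textbf{378} (2021); arXiv:1906.07717.

\bibitem{Wo} P.-J. Wong, \emph{On the Chebotarev--Sato--Tate phenomenon}, J. Number Theory \textbf{196} (2019), 272--290.

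\bibitem{Zh} Y. Zhang, \emph{Bounded gaps between primes}, Ann. of Math. \textbf{179} (2014), 1121--1174.

\end{thebibliography}

\end{document}
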